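\documentclass{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\MMS}{\mathrm{MMS}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Yankee Auction: Competitive Equilibria and Fair Allocation for Binary and Bivalued Submodular Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{quote}
``Everything is worth what its purchaser will pay for it.''

\raggedleft --- Publilius Syrus
\end{quote}

\begin{abstract}
We show that indivisible goods have market-clearing prices when agents with matroid rank valuations pay in artificial money. A competitive equilibrium exists for almost every vector of budgets, and exists up to ties for every vector. An ascending auction built from the transfer paths of Yankee Swap finds it in polynomial time.

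With equal budgets we obtain a complete, welfare-maximizing allocation that is envy-free up to any good (EFX) and gives every agent her full maximin share within every group of agents. Random tie-breaking also makes it ex-ante envy-free. Yankee Swap guarantees half of the maximin share, and the existence of a complete allocation meeting even the pairwise shares was an open question.

The same market reaches beyond binary valuations. We prove that an EFX and Pareto optimal allocation exists whenever each agent has a submodular valuation with two positive marginal values, which may differ from agent to agent.
\end{abstract}

\section{Introduction}
A registrar who has to divide course seats can choose between two approaches. The first is a market: give all students the same amount of artificial money and look for prices at which demand meets supply. This is appealing because everyone chooses from the same menu. With indivisible seats, however, such prices need not exist. The relaxation of \citet{budish11}, deployed as Course Match \citep{coursematch}, tolerates over- and undersubscribed courses, and computing it is PPAD-complete \citep{opr16}.

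The second approach is to restrict preferences. If each student wants as many courses as possible subject to a matroid constraint, her valuation is a \emph{matroid rank function} (MRF). For MRFs, \citet{bef21} show that Lorenz dominating allocations are efficient and envy-free up to any good (EFX). The Yankee Swap algorithm of \citet{yankee} computes them simply and quickly.

The fairness of this approach has two limits. First, it guarantees only half of the maximin share. \citet{bv21} reach the full share with a different algorithm that has no envy guarantee. With a second algorithm they reach the pairwise maximin share, but only by withholding goods, and they ask whether a complete allocation can do so. Second, the envy guarantee is lost as soon as valuations stop being binary. With two positive marginal values, neither leximin nor maximum Nash welfare allocations need be envy-free up to one good (EF1) \citep{cvz23}. Our aim is to
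\begin{quote}
\emph{find exact market prices for these valuations, and use them to remove both limits.}
\end{quote}

\subsection{Our Contribution}
We introduce the \emph{Yankee Auction}. All goods start at one common price, which rises. When an agent reaches the limit of her budget, she passes a good along a transfer path to someone who can afford one more. If there is no such path, some goods are sold at the current price and the auction continues with the rest. For MRFs and almost all budgets, the outcome is an exact competitive equilibrium. For the remaining budgets, including equal ones, it is an equilibrium up to ties (Theorem~\ref{thm:ce}). No good is oversubscribed, and no good with a positive price is left unsold.

We then break the ties with one round of Yankee Swap (Theorem~\ref{thm:fair}). In polynomial time this gives a complete allocation that
\begin{itemize}
\item maximizes utilitarian social welfare,
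\item is EFX,
\item gives each agent her full maximin share in every group that contains her, and
\item is ex-ante envy-free and ex-ante proportional.
\end{itemize}
Groups of size two answer the question of \citet{bv21}. We know of no earlier result for general MRFs that combines the full maximin share even with EF1.

Finally, we consider submodular valuations with two positive marginal values. The values may depend on the agent, and neither has to divide the other. We prove that an EFX and Pareto optimal allocation always exists (Theorem~\ref{thm:biv}). The additive special case is the existence question posed by \citet{jt25}. The proof lets agents spend their change on the cheapest goods, so that everyone is within one cheapest good of the budget. This proof uses a fixed point theorem and does not give a polynomial time algorithm.

\subsection{Related Work}
\citet{benabbou21} and \citet{bef21} initiated fair allocation under MRFs. Exact share guarantees, without envy guarantees, appear in \citet{bv21}, \citet{general23} and \citet{kkm24}. The groupwise maximin share is due to \citet{gmms18}, who show that it can be met for binary additive valuations. \citet{ff26} combine EF1 with approximate maximin shares for submodular valuations.

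For additive valuations with two values common to all agents, maximum Nash welfare allocations are EFX \citep{amanatidis21}. When the values depend on the agent, EFX allocations exist \citep{jt25,bmp25}. Recent counterexamples limit what can hold in general. Under submodular valuations EFX allocations may not exist \citep{ms26a}, and EF1 is incompatible with Pareto optimality \citep{ms26b,cn26}. EFX is incompatible with Pareto optimality even for positive additive valuations \citep{mrt26}.

Equilibria for almost all budgets were studied by \citet{bnt21} and \citet{segal20}. Their positive results mostly concern two agents or a few goods, and existence can fail for additive valuations. When money has value, equilibria exist under substitutes conditions \citep{dkm01,bjkt23,nv24}. Bare existence up to ties for MRFs can probably also be extracted from those fixed point theorems by letting the value of money vanish, but that route gives no algorithm. Section~\ref{sec:biv} follows their pattern of convexifying demand and then rounding. Raising a common price and freezing sets of goods is familiar from divisible markets \citep{dpsv08}, in particular from the algorithm of \citet{vy21} for dichotomous utilities. \citet{ortega20} compares competitive and egalitarian random assignments in a dichotomous model. When all agents like all goods, our auction reduces to Jefferson's apportionment method \citep{by82}.

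\section{Preliminaries}
There are agents $N=[n]$ and a set $G$ of $m$ goods. We write $S+g$ and $S-g$ for adding and removing a good. Valuations $v_i$ satisfy $v_i(\emptyset)=0$ and are accessed by value queries. An MRF is a submodular valuation whose marginal values lie in $\{0,1\}$. All valuations are MRFs until Section~\ref{sec:biv}. A set $S$ is \emph{independent} for $i$ if $v_i(S)=|S|$. It \emph{spans} $T$ if $v_i(S\cup T)=v_i(S)$.

An \emph{allocation} is a partition $X=(X_0,\dots,X_n)$ of $G$. The unassigned goods $X_0$ belong to a dummy agent $0$, for whom every set is independent. The allocation is \emph{complete} if $X_0=\emptyset$, and \emph{non-redundant} if each $X_i$ is independent for $i$. We use the following criteria.
\begin{description}
\item[Envy.] $X$ is \emph{EFX} if $v_i(X_i)\ge v_i(X_j-g)$ for all $i,j\in N$ and all $g\in X_j$, including goods that are worthless to $i$. EF1 asks this only for some $g$ in each nonempty $X_j$. A random allocation is \emph{ex-ante envy-free} if $\E[v_i(X_i)]\ge\E[v_i(X_j)]$ for all $i,j$. It is \emph{ex-ante proportional} if $\E[v_i(X_i)]\ge v_i(G)/n$ for all $i$.

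\item[Shares.] Let $\MMS_i(Y,k)$ be the maximum, over partitions of $Y$ into $k$ parts, of the least value of a part to $i$. Write $X_T=\bigcup_{j\in T}X_j$. A complete allocation is \emph{GMMS} if $v_i(X_i)\ge\MMS_i(X_T,|T|)$ whenever $i\in T\subseteq N$. The case $T=N$ is the maximin share guarantee (MMS), and the case $|T|=2$ is the pairwise guarantee (PMMS). The \emph{anyprice share} of $i$ for goods $Y$ and entitlement $\alpha$ is the minimum, over nonnegative prices on $Y$ that sum to $1$, of the best value she can buy with $\alpha$ \citep{aps21}.

\item[Efficiency.] $X$ is \emph{MAX-USW} if it maximizes $\sum_{i\in N}v_i(X_i)$. It is \emph{Pareto optimal} if no allocation is weakly better for all agents and strictly better for one.
\end{description}

\subsection{Transfer Paths}
Let $X$ be non-redundant, and let $F_i(X)$ be the set of goods $g\notin X_i$ such that $X_i+g$ is independent for $i$. The \emph{exchange graph} has an edge from $h\in X_j$ to $g\notin X_j$ if $X_j-h+g$ is independent for $j$. To \emph{transfer} along a path that starts in $F_i(X)$, we give its first good to $i$, and each later good to the previous owner of the good before it. A vector $u\in\mathbb Z_{\ge0}^N$ is \emph{realizable} if some non-redundant allocation has $|X_i|=u_i$ for all $i\in N$. We write $\one_W$ for the indicator vector of $W$.

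\begin{lemma}[\citealp{bv21,yankee}]\label{lem:path}
Let $X$ be non-redundant with size vector $u$, and let $i\in N$.
\begin{enumerate}
\item[(a)] For $j\neq i$, transferring along a shortest path from $F_i(X)$ to $X_j$ gives a non-redundant allocation. The bundle of $i$ grows by one, the bundle of $j$ shrinks by one, and all other sizes are unchanged.
\item[(b)] There is a path from $F_i(X)$ to $X_0$ if and only if $u+\one_{\{i\}}$ is realizable.
\end{enumerate}
\end{lemma}

We need two more standard facts \citep[Chapters 40, 42 and 44]{schrijver}. The first is the matroid union theorem, together with the fact that the set $Q$ below is an integral polymatroid. The second describes the output of the greedy algorithm.

\begin{lemma}\label{lem:poly}
Let $Q$ be the set of $y\in\mathbb R_{\ge0}^N$ such that $\sum_{i\in T}y_i\le\sum_{i\in T}v_i(S)+|G\setminus S|$ for all $T\subseteq N$ and $S\subseteq G$. The realizable vectors are the integer points of $Q$. If $\ell$ is realizable and $T\subseteq N$, then the sets $W\subseteq T$ with $\ell+\one_W$ realizable are the independent sets of a matroid. The convex hull of their indicator vectors is $\{w\in[0,1]^T:\ell+w\in Q\}$.
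\end{lemma}

\begin{lemma}\label{lem:greedy}
Fix an MRF $v$ and nonnegative prices. For $0\le k\le v(G)$, call an independent set of size $k$ and least total price $C(k)$ a \emph{cheapest $k$-set}. For $k\ge1$ let $\mu(k)=C(k)-C(k-1)$.
\begin{enumerate}
\item[(a)] The cheapest $k$-sets are the bases of a matroid. For $k<v(G)$, each of them extends to a cheapest $(k+1)$-set.
\item[(b)] $\mu(k)$ is the highest price in any cheapest $k$-set, and it is nondecreasing in $k$.
\item[(c)] Let $G_q$ and $G_{<q}$ be the goods with price equal to $q$ and below $q$. Define the MRF $v^q(S)=v(S\cup G_{<q})-v(G_{<q})$ on $G_q$. All cheapest $k$-sets contain the same number of goods from $G_q$. They are exactly the unions, over $q$, of $v^q$-independent sets of these sizes.
\end{enumerate}
\end{lemma}

\subsection{Competitive Equilibria}
Each agent $i\in N$ has a budget $b_i>0$ of artificial money. For prices $p\ge0$ we write $p(S)=\sum_{g\in S}p(g)$. The pair $(X,p)$ is an \emph{equilibrium up to ties} if
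\begin{enumerate}
\item[(E1)] $p(X_0)=0$;
\item[(E2)] $p(X_i)\le b_i$ for every $i\in N$;
\item[(E3)] $v_i(S)>v_i(X_i)$ implies both $p(S)\ge b_i$ and $p(S)>p(X_i)$.
\end{enumerate}
It is a \emph{competitive equilibrium} if in (E3) we always have $p(S)>b_i$. Handing out $X_0$ in any way preserves these conditions.

Ties cannot be avoided: consider one good and two agents with equal budgets who both want it. However, an equilibrium up to ties is a competitive equilibrium for the budgets $\max\{p(X_i),\,b_i-\varepsilon\}$, for any $\varepsilon>0$.

\section{The Yankee Auction}
The auction keeps a non-redundant allocation and a set $U$ of \emph{open} goods. The other goods are \emph{closed}, and their prices and owners are final. Agent $0$ has budget $b_0=0$. At any moment, let
\[
k_i=|X_i\cap U|\qquad\text{and}\qquad \beta_i=b_i-p(X_i\setminus U)
\]
be the number of open goods of agent $i$ and the money she has left for them.

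\subsection{The Algorithm}
In each round, the common price $\lambda$ of the open goods is the highest that all current holders can pay. An agent $j$ who is at her limit is the \emph{seller}. The \emph{bidders} are the agents who could pay for one more good and still have money left. The seller is never a bidder.

\begin{algorithm}[h]
\caption{Yankee Auction}\label{alg}
\begin{algorithmic}[1]
\Require MRF valuations $v_1,\dots,v_n$ and budgets $b_1,\dots,b_n>0$
\Ensure An equilibrium up to ties $(X,p)$
\State $X\gets(G,\emptyset,\dots,\emptyset)$, \ $U\gets G$
\While{$U\ne\emptyset$}
\State Let $j\in N+0$ minimize $\beta_j/k_j$ among agents with $k_j\ge1$, and set $\lambda\gets\beta_j/k_j$
\State $P\gets\{i\in N:\beta_i>\lambda(k_i+1)\}$
\State Let $R$ be the set of goods reachable from $\bigcup_{i\in P}F_i(X)\cap U$ by paths inside $U$
\If{$R\cap X_j\ne\emptyset$}
\State Transfer along a shortest such path from a bidder to $X_j$ \Comment{transfer}
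\Else
\State Set $p(g)\gets\lambda$ for all $g\in U\setminus R$, and set $U\gets R$ \Comment{closing}
\EndIf
\EndWhile
\State \Return $(X,p)$
\end{algorithmic}
\end{algorithm}

Paths are taken in the exchange graph of $X$. Its restriction to $U$ is the exchange graph for the MRFs $S\mapsto v_i(S\cup(X_i\setminus U))-v_i(X_i\setminus U)$ on $U$. So Lemma~\ref{lem:path}(a) applies, and $X$ stays non-redundant. In the first rounds the seller is agent $0$ and the price is zero, so the transfers are ordinary Yankee Swap moves.

\begin{example}\label{ex}
Eight goods form four pairs. Agent $1$ values a bundle by the number of pairs it meets. Agent $2$ values it by the number of its goods that lie in the first two pairs. The maximin share of agent $1$ is $4$, but Yankee Swap gives utilities $(3,3)$. With unit budgets, the auction closes the last two pairs at price $0$ and the first two pairs at price $1/2$. The utilities are $(4,2)$, and neither agent envies the other.
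\end{example}

\subsection{Analysis}
We first show that the auction is monotone.

\begin{lemma}\label{lem:mono}
Throughout the auction $\beta_i\ge0$ for all $i\in N+0$. From one round to the next, $\lambda$ does not decrease and $P$ gains no members. There are at most $\sum_{i\in N}v_i(G)$ transfers and at most $n+1$ closings.
\end{lemma}
\begin{proof}
Suppose that all $\beta_i\ge0$ at the start of a round, as is true initially. The choice of $\lambda$ gives $\beta_i\ge\lambda k_i$ for all $i$. These inequalities still hold, with the same $\lambda$, at the end of the round. A transfer increases $k_i$ only for a bidder, and a closing lowers $\beta_i$ and $\lambda k_i$ by the same amount. Hence the $\beta_i$ stay nonnegative, and the next price is at least $\lambda$.

A non-bidder satisfies $\beta_i\le\lambda(k_i+1)$. A closing preserves this inequality. So does a transfer, because only the seller loses a good and she had $\beta_j=\lambda k_j$. An increase in $\lambda$ preserves it too. Thus $P$ gains no members.

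The bundle of $i$ never shrinks while she is a bidder and never grows afterwards. So she starts at most $v_i(G)$ transfers. After a closing, the seller has no open goods and is not a bidder, so she is never the seller again.
\end{proof}

Let there be $s$ closings, at prices $\lambda_1\le\dots\le\lambda_s$, and put $\lambda_0=0$. Let $U_t$ be the set of open goods after closing $t$, so $U_0=G$ and $U_s=\emptyset$. An agent $i\in N$ \emph{retires} at the first closing at which $i\notin P$ and $X_i\cap R=\emptyset$. Her bundle never changes after that. The next lemma says that an agent who has not retired has no use for any further closed good.

\begin{lemma}\label{lem:span}
If agent $i$ does not retire at any of the first $t$ closings, then $X_i\setminus U_t$ spans $G\setminus U_t$ for her.
\end{lemma}
\begin{proof}
Closed goods never move, so we can use induction on $t$. The case $t=0$ is trivial. Consider closing $t$, where $R=U_t$. The goods closed earlier are spanned by induction. Suppose that some $g\in U_{t-1}\setminus R$ is not spanned by $X_i\setminus R$. Then $g\notin X_i$. We show that $g\in R$, which is a contradiction.

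If $X_i+g$ is dependent, its unique circuit must contain some $h\in X_i\cap R$. Then $(h,g)$ is an edge, so $g\in R$. If $X_i+g$ is independent, we use the fact that $i$ does not retire. Either $i$ is a bidder, and then $g\in F_i(X)\cap U_{t-1}\subseteq R$. Or she holds some $h\in R$, and again $(h,g)$ is an edge.
\end{proof}

For the rest of this subsection, $X$ is the final allocation and $Z$ is the set of goods with price zero.

\begin{lemma}\label{lem:demand}
For every $i\in N$, the set $X_i\cap Z$ spans $Z$, and there is $\theta_i\ge0$ such that
\begin{equation}\label{eq:demand}
p(S)\ \ge\ p(X_i)+\theta_i\big(v_i(S)-v_i(X_i)\big)\qquad\text{for all }S\subseteq G .
\end{equation}
Moreover, either $v_i(X_i)=v_i(G)$, or $\theta_i>0$ and $p(X_i)+\theta_i\ge b_i$.
\end{lemma}
\begin{proof}
Let $t^*$ be the closing at which $i$ retires, or $t^*=s$ if she never does. Put $\theta_i=\lambda_{t^*}$. It suffices to prove \eqref{eq:demand} for independent $S$. We have
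\[
p(S)=\sum_{t=1}^s(\lambda_t-\lambda_{t-1})\,|S\cap U_{t-1}| .
\]
For $t\le t^*$, Lemma~\ref{lem:span} gives $|S\setminus U_{t-1}|\le|X_i\setminus U_{t-1}|$. Hence $|S\cap U_{t-1}|\ge|X_i\cap U_{t-1}|+|S|-|X_i|$. For $t>t^*$ we have $|S\cap U_{t-1}|\ge0=|X_i\cap U_{t-1}|$. Summing proves \eqref{eq:demand}.

If $i$ never retires, Lemma~\ref{lem:span} with $t=s$ gives $v_i(X_i)=v_i(G)$. If she retires, then at that closing $\beta_i\le\theta_i(k_i+1)$, and her $k_i$ open goods are all closed at price $\theta_i$. Therefore $b_i\le p(X_i)+\theta_i\le\theta_i(|X_i|+1)$, and so $\theta_i>0$.

In particular, nobody retires at price zero. Lemma~\ref{lem:span} then shows that $X_i\cap Z$ spans $Z$.
\end{proof}

\begin{theorem}\label{thm:ce}
For MRF valuations and any positive budgets, Algorithm~\ref{alg} returns an equilibrium up to ties whose allocation is MAX-USW. For all budget vectors outside a finite union of hyperplanes, depending only on $n$ and $m$, it returns a competitive equilibrium.
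\end{theorem}
\begin{proof}
Conditions (E1) and (E2) say that $\beta_i\ge0$ at the end. If $v_i(S)>v_i(X_i)$, then Lemma~\ref{lem:demand} gives $p(S)\ge p(X_i)+\theta_i\ge b_i$ with $\theta_i>0$. This is (E3). Every good outside $Z$ is assigned, and each $X_i\cap Z$ spans $Z$. So the welfare of $X$ is
\begin{equation}\label{eq:usw}
\sum_{i\in N}|X_i|=\sum_{i\in N}v_i(Z)+|G\setminus Z| .
\end{equation}
No allocation has greater welfare, since $v_i(Y_i)\le v_i(Z)+|Y_i\setminus Z|$ for every bundle $Y_i$.

For the second claim, it suffices that $p(X_i)+\theta_i\ne b_i$ for every agent $i$ who retires. By induction, each $\lambda_t$ is a rational linear combination of the budgets of the sellers at closings $1,\dots,t$. Given $n$ and $m$, only finitely many such combinations can occur.

An agent who is the seller at a closing retires there with $p(X_i)=b_i$, so for her $p(X_i)+\theta_i>b_i$. For any other agent who retires, $p(X_i)+\theta_i$ is one of finitely many linear combinations of the other agents' budgets. It equals $b_i$ only on a finite union of hyperplanes.
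\end{proof}

Equilibria up to ties give exact share guarantees.

\begin{proposition}\label{prop:share}
Let $(A,p)$ be an equilibrium up to ties with $A$ complete, and let $i\in T\subseteq N$. Then $v_i(A_i)$ is at least the anyprice share of $i$ for the goods $A_T$ and the entitlement $\alpha=b_i/\sum_{j\in T}b_j$. If the budgets are equal, then $A$ is GMMS.
\end{proposition}
\begin{proof}
By (E2), $\alpha\,p(A_T)\le b_i$, and the inequality is strict if $p(A_i)<b_i$. By (E3), a bundle that $i$ strictly prefers to $A_i$ costs at least $b_i$, and costs strictly more if $p(A_i)=b_i$. In both cases it costs more than $\alpha\,p(A_T)$.

If $p(A_T)=0$, this means that no subset of $A_T$ is better than $A_i$. Otherwise, normalizing $p$ on $A_T$ bounds the anyprice share by $v_i(A_i)$. With equal budgets, the cheapest part of any partition of $A_T$ into $|T|$ parts costs at most $\alpha\,p(A_T)$. That part is therefore no better than $A_i$.
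\end{proof}

\subsection{Breaking Ties}\label{sec:ties}
Let all budgets be $1$, and let $(X^*,p)$ be the output of the auction. We keep the prices and choose the allocation again.

Let $\kappa_i$ be the largest value that agent $i$ can buy with one unit of money. Let $v_i'$ be the MRF whose bases are her cheapest $\kappa_i$-sets. Call $i$ \emph{tight} if these sets cost exactly $1$. Put $\ell_i=\kappa_i-1$ for tight agents and $\ell_i=\kappa_i$ for the others. A set $W$ of tight agents is \emph{feasible} if $\ell+\one_W$ is realizable under $v'$.

By Lemma~\ref{lem:demand}, $X_i^*$ is a cheapest independent set of its size. The same lemma shows that either $|X_i^*|=\kappa_i$, or $i$ is tight and $|X_i^*|=\kappa_i-1$. By Lemma~\ref{lem:greedy}(a), $X^*$ is non-redundant under $v'$. So its size vector is $\ell+\one_{W^*}$ for a feasible set $W^*$. By Lemma~\ref{lem:poly}, the feasible sets form a matroid.

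Given a priority order $\pi$ on $N$, we proceed as follows.
\begin{enumerate}
\item Starting from $X^*$, unassign one good of each agent in $W^*$.
\item Order the tight agents by increasing $\kappa_i$, breaking ties by $\pi$. Each in turn transfers along a shortest path from $F_i(X)$ to $X_0$ under $v'$, if there is one. Let $W$ be the set of agents who succeed, and let $X$ be the resulting allocation.
\item Give all of $X_0$ to an agent outside $W$, or to agent $1$ if $W=N$. Call the result $A$.
\end{enumerate}
By Lemma~\ref{lem:path}, step 2 is the greedy algorithm for the matroid of feasible sets. So if the $t$-th agent in the order has weight $2^{-t}$, then $W$ is the unique feasible set of maximum weight.

\begin{lemma}\label{lem:tie}
The allocation $A$ is MAX-USW, and $(A,p)$ is an equilibrium up to ties. Moreover, $v_i(A_i)=|X_i|$ for all $i\in N$, and $p(A_i)=1$ if and only if $i\in W$.
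\end{lemma}
\begin{proof}
Since $W$ is a base, $|W|\ge|W^*|$. So $X$ attains the maximum welfare \eqref{eq:usw}. This forces $X$ to assign every good outside $Z$, and forces $|X_i\cap Z|=v_i(Z)$ for all $i$. Step 3 therefore changes no agent's spending. It changes no agent's utility either, since the welfare is already maximum.

If $i\in W$ or $i$ is not tight, then $X_i$ is a cheapest $\kappa_i$-set. It costs $1$ in the first case and less in the second, and every better bundle costs more than $1$. If $i$ is tight and $i\notin W$, then $X_i$ is a cheapest $\kappa_i$-set with one good removed. That good is not in $Z$, because $|X_i\cap Z|=v_i(Z)$. Hence $p(X_i)<1$, while every better bundle costs at least $1$.
\end{proof}

Envy can now arise in only one way.

\begin{lemma}\label{lem:envy}
Suppose that $v_i(A_j)>v_i(A_i)$. Then $i$ is tight, $i\notin W$, $j\in W$, and $W-j+i$ is feasible. Moreover, $j$ precedes $i$ in step 2, and
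\[
|A_j|=\kappa_j=\kappa_i=v_i(A_i)+1 .
\]
\end{lemma}
\begin{proof}
The bundle $A_j$ is affordable, so $v_i(A_j)\le\kappa_i$. Hence $i$ is tight, $i\notin W$, and $A_j$ contains a set $S$ of size $\kappa_i$ that is independent for $i$. From $1\le p(S)\le p(A_j)\le1$ we see that $S$ is a base of $v_i'$ and that $j\in W$. Since $W\neq N$, step 3 gave nothing to $j$, so $A_j=X_j$.

By the augmentation property, $X_i+g$ is independent under $v_i'$ for some $g\in S$. Moving $g$ from $j$ to $i$ shows that $W-j+i$ is feasible. Since $W$ has maximum weight, $j$ precedes $i$, and thus $\kappa_j\le\kappa_i$. On the other hand, $\kappa_j=|A_j|\ge|S|=\kappa_i$.
\end{proof}

\begin{theorem}\label{thm:fair}
For MRF valuations and every priority order $\pi$, the allocation $A$ is complete, MAX-USW, GMMS and EFX. If $\pi$ is uniformly random, then $A$ is ex-ante envy-free and ex-ante proportional.
\end{theorem}
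\begin{proof}
The first three properties follow from Lemma~\ref{lem:tie} and Proposition~\ref{prop:share}. By Lemma~\ref{lem:envy}, a bundle that $i$ envies has only $v_i(A_i)+1$ goods. So $A$ is EFX.

For ex-ante envy-freeness we adapt the swapping argument of \citet{bef21}. Note that $p$, the numbers $\kappa_i$ and the feasible sets do not depend on $\pi$. Fix $i\ne j$. Suppose that $i$ envies $j$ under $\pi$, and let $W$ be the set chosen under $\pi$. By Lemma~\ref{lem:envy}, the envy is exactly $1$. Let $\pi'$ be $\pi$ with $i$ and $j$ exchanged. Since $\kappa_i=\kappa_j$, the weights $w'$ under $\pi'$ are the weights $w$ under $\pi$ with those of $i$ and $j$ exchanged.

The feasible set $W-j+i$ has $w'$-weight equal to $w(W)$. A feasible set $V$ containing both or neither of $i,j$ has $w'(V)=w(V)<w(W)$. A feasible set $V$ containing $j$ but not $i$ has $w'(V)<w(V)\le w(W)$, because $j$ precedes $i$ under $\pi$. So the set chosen under $\pi'$ contains $i$ and not $j$. In that outcome $v_i(A_i)=\kappa_i$. Also $p(A_j)<1$, which gives $v_i(A_j)\le\kappa_i-1$ because $i$ is tight.

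Thus the injection $\pi\mapsto\pi'$ sends each order with $v_i(A_i)-v_i(A_j)=-1$ to one where this difference is at least $1$. For all remaining orders the difference is nonnegative. Hence $\E[v_i(A_i)]\ge\E[v_i(A_j)]$. Finally, $\sum_j v_i(A_j)\ge v_i(G)$ because $A$ is complete, and this gives ex-ante proportionality.
\end{proof}

\subsection{Time Complexity Analysis}
\begin{theorem}
For rational budgets, Algorithm~\ref{alg} runs in polynomial time. It makes $O\big(m(m+n)(n+\sum_i v_i(G))\big)$ value queries. The allocation of Theorem~\ref{thm:fair} can be computed in polynomial time.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:mono} bounds the number of rounds. Each round builds the exchange graph and the sets $F_i(X)$ with $O(m^2+nm)$ queries, and then runs one breadth-first search. Each of the at most $n+1$ closings introduces one division by an integer that is at most $m$. So all numbers have polynomial length.

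In Section~\ref{sec:ties}, the greedy algorithm computes $\kappa_i$ and tests whether a given set extends to a cheapest $\kappa_i$-set. Step 2 needs at most $n$ path searches.
\end{proof}
In course allocation each $v_i(G)$ is a small constant, so the auction takes $O(n)$ rounds.

\subsection{Comparison to Yankee Swap}
Both procedures are MAX-USW, EFX, ex-ante envy-free and ex-ante proportional. The auction raises the share guarantee from half of the maximin share to the full share in every group, and it assigns all goods. Yankee Swap is leximin and strategyproof, and we claim neither property.

Some sacrifice is unavoidable. In Example~\ref{ex}, no leximin allocation is MMS. Also, no deterministic, index-oblivious and Pareto efficient mechanism is both strategyproof and MMS \citep{bv22}. The valuation class cannot be enlarged much either: MMS allocations may not exist for binary XOS valuations or for weighted matroid ranks \citep{bv21}.

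\section{Bivalued Submodular Valuations}\label{sec:biv}
We now let each $v_i$ be submodular with marginal values in $\{a_i,a_i'\}$, where $0<a_i<a_i'$. EFX and Pareto optimality are invariant under scaling each valuation. So we may write
\[
v_i(S)=|S|+(c_i-1)\,r_i(S),
\]
where $c_i=a_i'/a_i$ is a real number and $r_i$ is an MRF. In this section independence refers to $r_i$. We write $C_i$ and $\mu_i$ for the functions of Lemma~\ref{lem:greedy} applied to $r_i$.

We require all prices to be at least $1$, and we let the common budget $B$ vary. Agent $i$ buys a cheapest independent set, paying at most $c_i$ for any one good. She spends her change on goods of price $1$. Giving up one expensive good may let her buy several cheap ones, so her demand does not move by single swaps. However, only the total number of cheap goods matters, and we will show that this total moves in unit steps.

Fix $p\in[1,\infty)^G$, $B\ge0$ and $\varepsilon\ge0$. For $1\le k\le r_i(G)$ let
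\[
\varphi_i(k)=\min\{B-C_i(k),\ c_i-\varepsilon k-\mu_i(k)\},
\]
and set $\varphi_i(0)=1$ and $\varphi_i(r_i(G)+1)=-1$. A size $k\in\{0,\dots,r_i(G)\}$ is \emph{admissible} if $\varphi_i(k)\ge0\ge\varphi_i(k+1)$. Such a size always exists. If $\varepsilon>0$, then $\varphi_i$ is strictly decreasing on $\{1,\dots,r_i(G)\}$. In that case there is either one admissible size or two consecutive ones.

A \emph{plan} for $i$ is a pair $(I,o)$, where $I$ is a cheapest independent set of admissible size and $o$ is a nonnegative integer with
\[
B-1\ \le\ p(I)+o\ \le\ B .
\]
Every such set $I$ is part of a plan, since $p(I)\le B$. A \emph{clearing} is a choice of plans $(I_i,o_i)$ such that the sets $I_i$ are disjoint, every good outside them has price $1$, and $\sum_i(|I_i|+o_i)=m$.

\begin{lemma}\label{lem:efx}
If a clearing exists for $\varepsilon=0$ and some $p$ and $B$, then there is a complete allocation that is EFX and Pareto optimal.
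\end{lemma}
\begin{proof}
Let $X_i$ consist of $I_i$ and $o_i$ of the remaining goods. Then $X$ is complete, and $B-1\le p(X_i)\le B$. Put $u_i=c_i|I_i|+o_i$, so that $v_i(X_i)\ge u_i$. We claim that
\begin{equation}\label{eq:key}
p(S)\ \ge\ \min\{B,\ p(X_i)+v_i(S)-u_i\}\qquad\text{for all }S\subseteq G .
\end{equation}
Let $J$ be a maximal independent subset of $S$. Put $k=|I_i|$ and $d=|J|-k$. If $d\ge1$ and $C_i(k+1)\ge B$, then $p(S)\ge B$ and we are done.

Otherwise we show that $C_i(k+d)\ge C_i(k)+c_id$. For $d\ge1$, admissibility gives $\mu_i(k+1)\ge c_i$. For $d\le-1$, it gives $\mu_i(k)\le c_i$. In both cases the inequality follows because $\mu_i$ is nondecreasing, and for $d=0$ it is trivial. All prices are at least $1$, so
\[
p(S)-p(X_i)\ \ge\ c_id+|S\setminus J|-o_i\ =\ v_i(S)-u_i .
\]
This proves \eqref{eq:key}.

Let $Y$ be a Pareto optimal allocation that is at least as good as $X$ for every agent. By \eqref{eq:key}, $p(Y_i)\ge p(X_i)$ for all $i$. Since $X$ is complete, equality holds for all $i$, and $Y$ is complete. Therefore $p(Y_j-g)\le B-1$ for every $j$ and every $g\in Y_j$. By \eqref{eq:key} again, any bundle worth more than $u_i$ to agent $i$ costs more than $B-1$. Hence $v_i(Y_j-g)\le u_i\le v_i(Y_i)$.
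\end{proof}

\begin{lemma}\label{lem:clear}
Let $K=1+\max_i c_i$. For every $\varepsilon>0$ there is a clearing for some $p\in[1,K]^G$ and $B\in[0,Km+1]$.
\end{lemma}
\begin{proof}
We first clear the market fractionally, and then round at fixed prices.

\emph{A fractional clearing.} Consider tuples $(p,B,(x_i,z_i)_{i\in N})$, with $p$ and $B$ in the stated ranges, $x_i\in[0,1]^G$ and $z_i\in[0,Km+1]$. Let
\[
D=\sum_{i\in N}\big(x_i(G)+z_i\big)
\]
be the total demand. Map each tuple to the set of all tuples $(p',B',(x_i',z_i')_{i\in N})$ such that
\begin{itemize}
\item $(x_i',z_i')$ is in the convex hull of the vectors $(\one_I,o)$, over the plans of $i$ at $(p,B)$;
\item $p'$ maximizes $\sum_g p'(g)\big(\sum_i x_i(g)-1\big)$ over $[1,K]^G$;
\item $B'$ maximizes $B'(m-D)$ over $[0,Km+1]$.
\end{itemize}
There are finitely many possible pairs $(I,o)$, and each is a plan on a closed set of parameters. So this correspondence has a closed graph and nonempty convex values. By Kakutani's theorem it has a fixed point, which we now fix.

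No plan contains a good of price $K$, because $\mu_i(k)\le c_i$ for admissible $k\ge1$. So $\sum_ix_i(g)>1$ is impossible, since it would force $p(g)=K$. If $\sum_ix_i(g)<1$, then $p(g)=1$.

If $D>m$, then $B=0$ and the only plan is $(\emptyset,0)$, a contradiction. If $D<m$, then $B=Km+1$. Every plan then has $K(|I|+o)\ge B-1=Km$, again a contradiction. Thus $D=m$.

\emph{Rounding the independent sets.} Let $k_i$ be the smallest admissible size of $i$. For each price $q$, let $T_q$ be the set of agents for whom $k_i+1$ is also admissible and $\mu_i(k_i+1)=q$. Write $(x_i,z_i)$ as a convex combination of plans, and let $w_i$ be the total weight of the plans of size $k_i+1$.

Fix a price $q$, and consider the instance with goods $G_q$ and the MRFs $r_i^q$ of Lemma~\ref{lem:greedy}(c). Let $\ell_i^q$ be the number of goods of price $q$ in a cheapest $k_i$-set of agent $i$. The vector $y^q=(x_i(G_q))_{i\in N}$ equals $\ell^q$ plus the restriction of $w$ to $T_q$.

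This vector lies in the polymatroid of Lemma~\ref{lem:poly}. Indeed, for $S\subseteq G_q$ we have $x_i(S)\le r_i^q(S)$, and each good is used to an extent of at most $1$. The integer vector $\ell^q\le y^q$ is therefore realizable. By the same lemma, $w$ restricted to $T_q$ is a convex combination of independent sets of the matroid
\[
\mathcal M_q=\{W\subseteq T_q:\ \ell^q+\one_W\text{ is realizable}\}.
\]
If $q>1$, the coordinates of $y^q$ sum to $|G_q|$, which is the most that a realizable vector allows. So in this case only bases of $\mathcal M_q$ are used, and realizing any base assigns all of $G_q$.

Call $W\subseteq\bigcup_qT_q$ \emph{valid} if $W\cap T_q$ is a base of $\mathcal M_q$ for each $q>1$ and is independent for $q=1$. Combining the price levels, we obtain a random valid set that contains each agent $i$ with probability $w_i$.

For a valid $W$, let $k_i(W)=k_i+1$ if $i\in W$, and $k_i(W)=k_i$ otherwise. By Lemma~\ref{lem:greedy}(c), there are disjoint sets $I_i$, each a cheapest $k_i(W)$-set for its agent, that cover all goods with price above $1$.

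\emph{Matching the total.} Let $L_i(W)=B-C_i(k_i(W))$. The pair $(I_i,o_i)$ is a plan exactly when $o_i$ is a nonnegative integer in $[L_i(W)-1,\,L_i(W)]$. So the attainable values of $\sum_i(|I_i|+o_i)$ form an interval of integers $[\mathrm{lo}(W),\mathrm{hi}(W)]$, where
\[
\mathrm{hi}(W)=\sum_{i\in N}\big(k_i(W)+\lfloor L_i(W)\rfloor\big).
\]
The contribution of agent $i$ to each endpoint depends only on whether $i\in W$. Hence the random valid set satisfies $\E[\mathrm{lo}(W)]\le D\le\E[\mathrm{hi}(W)]$. Since $D=m$, there are valid sets $W^-$ and $W^+$ with
\[
\mathrm{lo}(W^-)\ \le\ m\ \le\ \mathrm{hi}(W^+).
\]
If $\mathrm{hi}(W^-)\ge m$, then $W^-$ gives a clearing. Otherwise, walk from $W^-$ to $W^+$ through valid sets. By the base exchange property, two kinds of steps suffice.
\begin{itemize}
\item Add or remove one agent of $T_1$. Her size and her $L_i$ change by $1$ in opposite directions, so $\mathrm{hi}$ is unchanged.
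\item Exchange two agents $i,j$ of the same $T_q$. The sum of the sizes is unchanged. One of $L_i,L_j$ rises by $q$ and the other falls by $q$, so $\lfloor L_i\rfloor+\lfloor L_j\rfloor$ changes by at most $1$.
\end{itemize}
Some valid set on the walk therefore has $\mathrm{hi}(W)=m$, and it gives a clearing.
\end{proof}

\begin{theorem}\label{thm:biv}
Suppose that each agent $i$ has a submodular valuation with marginal values in $\{a_i,a_i'\}$, where $0<a_i<a_i'$. Then there is a complete allocation that is EFX and Pareto optimal.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:clear} to a sequence $\varepsilon\to0$. Pass to a subsequence on which the plans are constant and $(p,B)$ converges. For fixed plans, every condition in the definition of a clearing is closed in $(p,B,\varepsilon)$. So the plans form a clearing at the limit, where $\varepsilon=0$. Now apply Lemma~\ref{lem:efx}.
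\end{proof}

\section{Conclusions and Future Work}
For matroid rank valuations, a market with artificial money clears exactly, and transfer paths are enough to find its prices. These prices deliver share guarantees and envy guarantees in one allocation. They also lead to EFX and Pareto optimal allocations for bivalued submodular valuations, where the usual welfare rules fail even EF1.

We leave three questions open. Can the allocation of Theorem~\ref{thm:biv} be found in polynomial time, for instance by running the auction with price caps and searching over the budget? Can it also be made GMMS? And how much can an agent gain by misreporting in the Yankee Auction when courses have many seats?

\end{document}
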